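\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{On Enriques quotients of a K3 surface\\ and square roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

We work over $\C$. An involution of a $K3$ surface $X$ is \emph{free} if it fixes no point. The quotient by such an involution is an Enriques surface, called an \emph{Enriques quotient} of $X$. Enriques quotients are always counted up to isomorphism of varieties.

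A $K3$ surface with two Enriques quotients first appeared in the work of Kondo \cite{Kondo}. Ohashi \cite[Theorem 0.1]{Ohashi} proved that their number is unbounded, and more precisely that it takes the value $2^{l+10}$ for every $l\ge 0$. In this paper we give a short proof of his theorem in the following stronger form.

\begin{thm}\label{main}
Let $n>1$ be an odd integer with $r$ distinct prime divisors. There is a $K3$ surface $X$ with
\[ NS(X)\cong U(2)\oplus E_8(2)\oplus\langle -2n\rangle \]
whose Enriques quotients are in one-to-one correspondence with
\[ \{k\in\Z/2n\Z \mid k^2=1\}/\pm1 . \]
Thus $X$ has exactly $2^{r-1}$ Enriques quotients, and every power of $2$ occurs.
\end{thm}

Ohashi's theorem is the case $r=l+11$.

The proof in \cite{Ohashi} starts from a counting theorem for arbitrary $K3$ surfaces, which Shimada and Veniani \cite{SV} later refined to a double coset formula. That theorem is applied to the lattice above with $n=4p_1\cdots p_l$. Nikulin's surjectivity theorem for indefinite lattices \cite[Theorem 1.14.2]{Nikulin1}, used twice, turns the answer into an index in a finite orthogonal group, and the index is then computed.

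Our proof rests on one observation. \emph{When $n$ is odd, all copies of $U(2)\oplus E_8(2)$ in $NS(X)$ induce the same decomposition of the discriminant group.} A free involution can therefore record only a generator of the cyclic summand, up to sign. This is the residue $\pm k$, and a single explicit vector realizes each $k$. We need no general counting theorem, no index computation, and neither Nikulin's surjectivity theorem nor his classification of involutions \cite{Nikulin2}. Besides the Torelli theorem and the surjectivity of the period map, we quote two textbook facts on quadratic forms and two on surfaces. All are stated below.

Several ingredients have earlier sources. The value $2^{r-1}$ for odd $n$ is listed, with the calculation omitted, in \cite[Proposition 3.6]{Ohashi}. Labelling free involutions by elements of the discriminant group, and removing the Weyl group by a semidirect product decomposition, are also ideas found in \cite{Ohashi}. The chamber argument in Proposition \ref{free} is standard, see \cite{Namikawa}. Lifting reflections as in Lemma \ref{lift} is a classical device, used for instance in \cite{Beauville,MOT}. The same square roots of unity count the Fourier--Mukai partners of a $K3$ surface of Picard number one in Oguiso's paper \cite{Oguiso}. No result of these papers is assumed in what follows.

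\bigskip
\noindent{\bf Notation and conventions.}
Products in a lattice are written $xy$, and $\oplus$ means orthogonal sum. The lattice $L(m)$ is obtained from $L$ by multiplying the form by $m$. The hyperbolic plane $U$ has a basis $e,f$ with $e^2=f^2=0$ and $ef=1$, and $E_8$ is negative definite. We put
\[ E=U\oplus E_8,\qquad M=E(2). \]
In $M$ all products are even, all squares are divisible by $4$, and $M^*=\frac12M$.

The discriminant group $A_L=L^*/L$ of a nondegenerate even lattice $L$ carries the norm $x^2\in\Q/2\Z$ and a nondegenerate pairing with values in $\Q/\Z$. We write $O_0(L)$ for the kernel of $O(L)\to O(A_L)$.

Throughout, $n>1$ is odd and
\[ S=M\oplus\Z g,\qquad g^2=-2n. \]

\section{Splittings of the lattice $S$}

We first recall the two facts on quadratic forms.

\begin{itemize}
\item[(L1)] An even unimodular lattice of signature $(1,9)$ is isomorphic to $E$ \cite[Chapter V]{Serre}.
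\item[(L2)] Let $q$ be a quadratic form over $\F_2$ of dimension greater than $4$ whose bilinear form is nondegenerate. Then $O(q)$ is generated by the reflections $x\mapsto x+(xa)a$ with $q(a)=1$ (the Cartan--Dieudonn\'e theorem, \cite[Chapter II, \S10]{Dieudonne}).
\end{itemize}

\begin{lem}\label{lift}
The homomorphism $O(M)\to O(A_M)$ is surjective.
\end{lem}

\begin{proof}
We have $O(M)=O(E)$, and $A_M$ is identified with $E/2E$ with the form $q(x)=x^2/2 \bmod 2$. The reflection in a vector of square $\pm2$ belongs to $O(E)$. By (L2) it is therefore enough to represent each class with $q=1$ by such a vector.

Choose a representative $a=\alpha e+\beta f+c$ with $c\in E_8$ and $\alpha\in\{1,2\}$. Since $q(a)=1$, we have $a^2\equiv\pm2\pmod 8$. Hence $(a+2tf)^2=a^2+4\alpha t$ equals $\pm2$ for a suitable integer $t$.
\end{proof}

\begin{dfn}
A vector $v\in S$ is a \emph{splitting vector} if $S=M_v\oplus\Z v$ with $M_v:=v^\perp\cong M$. Comparing determinants gives $v^2=-2n$. We denote by $[v]$ the class of $v/2n$ in $A_S$.
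\end{dfn}

For example, $g$ is a splitting vector.

\begin{prop}\label{orbits}
For each splitting vector $v$ there is a unique $k\in\Z/2n\Z$ with $[v]=k[g]$. The map $v\mapsto k$ induces a bijection
\[ \{\text{splitting vectors}\}/O_0(S)\ \longrightarrow\ \{k\in\Z/2n\Z\mid k^2=1\}. \]
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{The map is well defined.}
A splitting vector $v$ gives a decomposition $A_S=A_{M_v}\oplus\langle[v]\rangle$, where $[v]$ has order $2n$. The elements of $A_{M_v}$ are killed by $2$ and have integral norm. The only element of order $2$ in $\langle[v]\rangle$ is $v/2$, and its norm $-n/2$ is not an integer because $n$ is odd. Therefore
\[ A_{M_v}=B:=\{x\in A_S\mid 2x=0,\ x^2\in\Z/2\Z\},\qquad \langle[v]\rangle=B^\perp . \]
Neither summand depends on $v$. In particular $[v]=k[g]$ for a unique $k\in\Z/2n\Z$, and comparing norms gives $k^2\equiv1\pmod{2n}$. By the definition of $O_0(S)$, the class $[v]$ is constant on each orbit.

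\medskip
\noindent{\bf Step 2.} \emph{The map is injective.}
Suppose that $[v]=[w]$. The identity of $B$ is an isometry $A_{M_v}\to A_{M_w}$. Since $M_v\cong M_w\cong M$, Lemma \ref{lift} lifts it to an isometry $M_v\to M_w$. Extend this to $S$ by $v\mapsto w$. The extension fixes $B$ pointwise and fixes $[v]$, so it lies in $O_0(S)$.

\medskip
\noindent{\bf Step 3.} \emph{The map is surjective.}
Let $k$ be an integer with $k^2\equiv1\pmod{2n}$. As $k$ and $n$ are odd, $k^2=1+8nb$ for an integer $b$. Regard $e,f$ as vectors of $M$, so that now $ef=2$, and put
\[ v=2n(e+bf)+kg. \]
Then $v^2=16n^2b-2nk^2=-2n$, and $2n$ divides $vx$ for every $x\in S$. Hence $S=v^\perp\oplus\Z v$. It follows that $v^\perp$ has the same determinant and signature as $M$.

Let $x=m+cg\in v^\perp$, with $m\in M$ and $c\in\Z$. Then $kc=m(e+bf)$ is even. So $c$ is even and $4$ divides $x^2$. Thus $v^\perp(1/2)$ is an even unimodular lattice of signature $(1,9)$, and $v^\perp\cong M$ by (L1). So $v$ is a splitting vector, and $[v]=k[g]$.
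\end{proof}

\section{Enriques quotients of a $K3$ surface with N\'eron--Severi lattice $S$}

We next recall the geometric facts. Let $\Lambda=E\oplus E\oplus U$ be the $K3$ lattice. For a projective $K3$ surface $X$, let $G$ be the group of Hodge isometries of $H^2(X,\Z)$, and let $W\subset G$ be generated by the reflections in the $(-2)$-vectors of $NS(X)$.

\begin{itemize}
\item[(G1)] \emph{Surjectivity of the period map.} If $\omega\in\Lambda\otimes\C$ satisfies $\omega^2=0$ and $\omega\overline\omega>0$, there are a $K3$ surface $X$ and an identification $H^2(X,\Z)=\Lambda$ with $H^{2,0}(X)=\C\omega$ \cite[Chapter 7]{Huybrechts}.
\item[(G2)] \emph{The Torelli theorem.} Let $X$ be projective. The \emph{chambers} are the connected components of the set of $h\in NS(X)\otimes\R$ that have $h^2>0$ and are orthogonal to no $(-2)$-vector of $NS(X)$. The group $\pm W$ permutes them simply transitively. The ample cone is a chamber, and $\Aut(X)$ is identified with its stabilizer in $G$. Consequently $G=(\pm W)\rtimes\Aut(X)$ \cite[Chapters 7, 8 and 15]{Huybrechts}.
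\item[(G3)] For an Enriques surface $Y$ we have $NS(Y)=H^2(Y,\Z)$, and this group modulo torsion is the lattice $E$ \cite[Chapter VIII, \S15]{BHPV}.
\item[(G4)] A smooth projective surface with $b_2>2$ whose canonical class is not nef contains a $(-1)$-curve \cite[Theorems 1.24 and 1.28]{KM}.
\end{itemize}

Embed $S$ primitively in $\Lambda$ by $m+cg\mapsto(m,m,c(e-nf))$. Its orthogonal complement $T$ has signature $(2,9)$.

The orthogonal projection $\Lambda\to S^*$, $x\mapsto x_S$, is surjective because $\Lambda$ is unimodular and $S$ is primitive. For $\varphi\in O(S)$ we have $(\varphi\oplus\id_T)(x)-x=\varphi(x_S)-x_S$. So $\varphi\oplus\id_T$ preserves $\Lambda$ if and only if $\varphi\in O_0(S)$. In this way we identify $O_0(S)$ with the group of isometries of $\Lambda$ that are trivial on $T$.

\begin{lem}\label{surface}
There is a projective $K3$ surface $X$ with $H^2(X,\Z)=\Lambda$, $NS(X)=S$ and $G=\pm O_0(S)$.
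\end{lem}

\begin{proof}
The conditions $\omega^2=0$, $\omega\overline\omega>0$ define a nonempty open subset of a smooth quadric in $\PP(T\otimes\C)$. Countably many proper linear subspaces cannot cover it. So we can choose $\omega$ in this set which is orthogonal to no nonzero vector of $T$, and is not an eigenvector of any element of $O(T)\setminus\{\pm\id\}$.

Let $X$ be given by (G1). The first property of $\omega$ gives $NS(X)=S$, and $X$ is projective since $S$ contains a vector of positive square. The second says that every element of $G$ acts on $T$ by $\pm\id$. Conversely, an isometry acting on $T$ by $\pm\id$ lies in $G$.
\end{proof}

We fix this surface $X$. For a splitting vector $v$, let $i_v$ act as $+1$ on $M_v$ and as $-1$ on the orthogonal complement of $M_v$ in $\Lambda$. Explicitly, $i_v(x)=2x'-x$, where $x'\in M_v^*=\frac12M_v$ is the orthogonal projection of $x\in\Lambda$. Hence $i_v$ preserves $\Lambda$. It acts as $-1$ on $T$, so $i_v\in G$. From the definition,
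\begin{equation}\label{conj}
\varphi\, i_v\,\varphi^{-1}=i_{\varphi(v)}\quad(\varphi\in G),\qquad\qquad i_v=i_w\iff w=\pm v.
\end{equation}

\begin{prop}\label{free}
{\rm(1)} Every free involution of $X$ equals $i_v$ for some splitting vector $v$.

{\rm(2)} Every $i_v$ is conjugate in $G$ to a free involution of $X$.
\end{prop}

\begin{proof}
(1) Let $\pi:X\to Y$ be the quotient map. By (G3), the lattice $M'=\pi^*NS(Y)\subset S$ is isomorphic to $M$ and spans the invariant part of $H^2(X,\Q)$. Now $M'(1/2)$ is a unimodular sublattice of the integral lattice $S(1/2)$, and hence an orthogonal summand. So $S=M'\oplus\Z v$ for some $v$, and the involution is $i_v$.

(2) Since $n>1$, the lattice $\Z v$ contains no $(-2)$-vector. Each $(-2)$-vector of $S$ therefore cuts out a proper hyperplane of $M_v\otimes\R$. Choose $h\in M_v\otimes\R$ with $h^2>0$ outside these countably many hyperplanes. After moving $v$ and $h$ by an element of $\pm W$, we may assume that $h$ lies in the ample cone. As $i_v$ fixes $h$, it preserves this chamber, and $i_v\in\Aut(X)$ by (G2).

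It remains to see that $i_v$ is free. It negates the holomorphic $2$-form, so near a fixed point it is $(z_1,z_2)\mapsto(z_1,-z_2)$ in suitable coordinates. Thus the fixed locus is a divisor $R\ge0$, the quotient $Y=X/i_v$ is smooth and projective, and the quotient map satisfies $\pi^*K_Y\sim-R$. Moreover $b_2(Y)=\operatorname{rank}M_v=10$. If $R\ne0$, then $K_Y$ is not nef, so $Y$ contains a $(-1)$-curve by (G4). Its pullback is an invariant class in $S$, hence a vector of $M_v$, and has square $-2$. This is impossible, since all squares in $M_v$ are divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The surface $X$ is the universal cover of each of its Enriques quotients. So two quotients are isomorphic exactly when their free involutions are conjugate in $\Aut(X)$. This is the same as being conjugate in $G$, as one sees by applying the homomorphism $G\to\Aut(X)$ given by (G2), which is the identity on $\Aut(X)$.

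By Proposition \ref{free}, the Enriques quotients therefore correspond bijectively to the $G$-conjugacy classes of the $i_v$. By (\ref{conj}), these correspond to the orbits of $G=\pm O_0(S)$ on splitting vectors. By Proposition \ref{orbits}, the orbits correspond to the solutions of $k^2=1$ in $\Z/2n\Z$, up to sign.

The Chinese remainder theorem gives $2^r$ solutions, and none equals its negative because $n>1$. Hence $X$ has exactly $2^{r-1}$ Enriques quotients.
\end{proof}

\begin{rem}
The first case with more than one quotient is $n=15$. Here $k=\pm1,\pm11$ modulo $30$, and the two quotients belong to the orbits of $g$ and of $30(e+f)+11g$.
\end{rem}

\end{document}
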